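\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\YES}{\textsc{Yes}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\AIP}{AIP}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\df}{def}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Approximate Graph Colouring and Albums on Sparse Graphs:\\
Affine Hierarchies Need $n^{1-\Theta(1/c)}$ Colours}
\author{Claude}
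\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the affine integer programming hierarchy, and even cohomological $k$-consistency, cannot distinguish $c$-colourable $n$-vertex graphs from graphs of chromatic number $n^{1-O(1/c)}$, even at polynomially high levels. More precisely, the level at which cohomological consistency separates $c$ from $d$ colours is $n/d^{1+\Theta(1/c)}$, up to logarithmic factors and constants depending on $c$. The lower bound follows from a realisability theorem: on a sparse graph, compatible integer weightings of the colourings of \emph{closed} sets are always the marginals of a single weighting. We obtain this theorem from a vanishing result for the cohomology of list colourings.
\end{abstract}

\section{Introduction}

Given $3\le c\le d$, the \emph{approximate graph colouring} problem (AGC) is to distinguish graphs that are $c$-colourable from graphs that are not $d$-colourable. A recent result of Fei, Minzer, and Wang~\cite{FMW} gives NP-hardness for all constants $c$ and $d$, and hardness under stronger assumptions for very slowly growing $d$. The known algorithms are far from this range. On $n$-vertex graphs they use $O(n^{0.1537})$ colours when $c=3$~\cite{DKYY}. For general $c$, Wigderson's algorithm~\cite{Wig} uses $O(n^{1-1/(c-1)})$ colours and semidefinite programming~\cite{KMS} uses $\tilde O(n^{1-3/(c+1)})$. These exponents tend to $1$ as $c$ grows, and no known reduction explains why. It is therefore natural to ask for unconditional lower bounds against specific families of algorithms.

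One such family solves linear equations over the integers. The $k$-th level of the \emph{affine integer programming} ($\AIP$) hierarchy looks for integer weights on the colourings of all sets of at most $k$ vertices, with matching marginals. The \emph{$\Z$-affine $k$-consistency} algorithm~\cite{DO} first discards the colourings that fail a local-consistency test. The \emph{cohomological $k$-consistency} algorithm~\cite{OC} is stronger still: it also discards a colouring if no integer solution singles it out, and it repeats both tests until nothing changes.

Ciardo and \v{Z}ivn\'y~\cite{CZ} proved that no level of $\AIP$ solves AGC for fixed $c$ and $d$. They later obtained lower bounds for combinations of $\AIP$ with linear~\cite{CZhollow} and semidefinite~\cite{CZsdp} programming. For restricted pairs $(c,d)$, linear lower bounds on the level were given in~\cite{CNP,CN}. The closest result to ours is due to Conneryd, Ghannane, and Pang~\cite{CGP}, who built on~\cite{CRNPR}. They showed that a random $\Delta$-regular graph, whose chromatic number is at least $\Delta/(4\log\Delta)$, passes the cohomological test for three colours up to level $n\Delta^{-O(\Delta)}$. This is optimal for constant $d$, but it gives nothing once $d$ reaches $\log n$. For local consistency \emph{without} equations, Atserias and Dalmau~\cite{AD} showed that the level needed for $c=3$ and $d=O(n^\epsilon)$ lies between $n^{1-3\epsilon}$ and $n^{1-2\epsilon}$.

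\paragraph{Contributions}
We determine how the level depends on the number $c$ of promised colours. For $c\ge4$ and every $d\ge c$, the least level at which cohomological consistency separates $c$ from $d$ colours lies between
\[
n/d^{\,1+4/(c-3)}\qquad\text{and}\qquad 1+n/d^{\,1+1/(c-2)},
\]
up to logarithmic factors in $d$ and constants depending on $c$ (Theorems~\ref{thm:main} and~\ref{thm:upper}). The lower bound also holds for $\AIP$ and for $\Z$-affine consistency. In particular, these algorithms accept graphs of chromatic number $n^{1-4/(c+1)-o(1)}$ at every level $n^{o(1)}$. So for each $\epsilon>0$ there is a constant $c$ for which they fail to separate $c$ from $n^{1-\epsilon}$ colours, and the loss $O(1/c)$ in the exponent is of the right order.

The main tool in~\cite{CZ} is that compatible low-dimensional projections of an integer tensor can always be realised. We prove an analogue for tensors that must be supported on \emph{proper} colourings of a sparse graph. The lower bounds in~\cite{CRNPR,CGP} extend a colouring by letting each new vertex depend on at most one old vertex. To exploit $c$ colours, we must allow $\Omega(c)$ old neighbours, and we do so by a homological induction. Its use of the simplex of available colours is modelled on the nerve argument for chessboard complexes~\cite{BLVZ}.

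We do not determine the exact exponent: the constants $4$ and $1$ above do not match. The induction also needs $c\ge4$. For completeness, Appendix~\ref{app:three} treats $c=3$ by a separate argument, with the weaker bound $n/d^{5}$, again up to logarithmic factors. Our results do not cover semidefinite hierarchies, which reject sufficiently dense random graphs~\cite{BKM}.

\section{Overview}

Let $G$ be a finite simple graph, and let $[c]=\{1,\dots,c\}$. For disjoint vertex sets $S$ and $S'$, we write $e(S)$ for the number of edges inside $S$, and $e(S,S')$ for the number of edges between $S$ and $S'$. The number of neighbours of $v$ in $S$ is $\deg_S(v)$. The set of proper $c$-colourings of $G[S]$ is $\Col(S)$.

A \emph{$k$-strategy} is a nonempty family $\cH$ of proper $c$-colourings of sets of at most $k$ vertices, with two properties. It is closed under restriction, and each member defined on fewer than $k$ vertices extends, within $\cH$, to any further vertex. Consider the following equations in variables $\lambda_X(f)$, where $|X|\le k$ and $f:X\to[c]$:
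\[
\begin{array}{lll}
\text{(A1)}&\sum_{f}\lambda_X(f)=1&\text{for all }X,\\[3pt]
\text{(A2)}&\lambda_X(f)=\sum_{g|_X=f}\lambda_{X'}(g)&\text{for all }X\subseteq X'\text{ and all }f,\\[3pt]
\text{(A3)}&\lambda_X(f)=0&\text{for all }f\notin\cH.
\end{array}
\]
We write $\Coh^k(G,\K_c)=\YES$ if there is a $k$-strategy $\cH$ with the following property: for every $f\in\cH$, with domain $X$, the equations have an integer solution in which $\lambda_X$ is the indicator function of $f$. This is the acceptance condition of cohomological $k$-consistency~\cite{OC,CGP}. The $\Z$-affine algorithm asks for just one integer solution. The hierarchy $\AIP^k$ of~\cite{CZ}, for $k\ge2$, further replaces (A3) by the requirement that monochromatic edges get weight zero. Hence both accept $G$ whenever $\Coh^k(G,\K_c)=\YES$.

Define
\[
\alpha_3=\frac54,\qquad \alpha_c=\frac{\lfloor c/2\rfloor+1}{2}\quad(c\ge4),\qquad \gamma_c=\frac{\alpha_c}{\alpha_c-1}.
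\]
Thus $\gamma_3=5$, $\gamma_4=\gamma_5=3$, and $\gamma_6=\gamma_7=2$. For all $c\ge4$ we have $\gamma_c\le1+4/(c-3)$, or equivalently $1/\gamma_c\ge1-4/(c+1)$. Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all integers $3\le c\le d$ and $n,k\ge1$ with
\[
k\le\frac{n}{C\,(d\ln d)^{\gamma_c}\ln d},
\]
some $n$-vertex graph $G$ is not $d$-colourable and satisfies $\Coh^k(G,\K_c)=\YES$.
\end{thm}

The next result shows that $\gamma_c-1$ has the right order of magnitude. It extends to all $c$ the version of Wigderson's argument given in~\cite{AD} for $c=3$, and it is proved in Section~\ref{sec:upper}.

\begin{thm}\label{thm:upper}
For every $c\ge3$ there is a constant $C_c$ such that, if $d\ge c$ and $k\ge C_c(1+n/d^{(c-1)/(c-2)})$, then every $n$-vertex graph with a $k$-strategy for $c$ colours is $d$-colourable.
\end{thm}

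\subsection{Sparse graphs and closed sets}\label{sec:closed}

A graph is \emph{$(r,\beta)$-sparse} if $e(S)\le\beta|S|$ whenever $|S|\le r$. Such graphs can have large chromatic number, by a standard probabilistic argument.

\begin{lem}\label{lem:random}
Let $d\ge3$, $\beta>1$, $\Delta=8d\ln(ed)$, and $r=n(20\Delta)^{-\beta/(\beta-1)}$. If $r\ge1$, some $n$-vertex $(r,\beta)$-sparse graph is not $d$-colourable.
\end{lem}

Fix $c\ge3$, put $\alpha=\alpha_c$, and let $G$ be $(r,\beta)$-sparse with $\beta<\alpha$. Set
\[
\delta(S)=\alpha|S|-e(S),\qquad \tau=(\alpha-\beta)r/2.
\]
The function $\delta$ is a predimension in the sense of Hrushovski~\cite{Hr}. Related notions of closure are common in proof complexity~\cite{AR,CN}.

\begin{defn}
A vertex set $W$ is \emph{closed} if $|W|\le r$, $\delta(W)\le\tau$, and $\delta(W')>\delta(W)$ for every $W'\supsetneq W$ with $|W'|\le r$.
\end{defn}

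Directly from the definition, if $W\subseteq U$ are closed, then
\begin{equation}\label{eq:closed}
e(Y)+e(Y,W)<\alpha|Y|\qquad\text{for every nonempty }Y\subseteq U\setminus W.
\end{equation}

\begin{lem}\label{lem:closure}
The empty set is closed, and so is the intersection of two closed sets. Every set of at most $\tau/\alpha$ vertices is contained in a closed set.
\end{lem}

It follows that any set $S$ contained in a closed set lies in a least one, which we denote by $\cl(S)$.

\subsection{Albums on closed sets}\label{sec:albums}

We adapt the terminology of~\cite{CZ}. A \emph{picture} of $S$ is a function $\mu:\Col(S)\to\Z$. For $S'\subseteq S$, its \emph{marginal} $\mu|_{S'}$ assigns to $f\in\Col(S')$ the sum of $\mu(g)$ over all $g\in\Col(S)$ that extend $f$.

\begin{defn}
Let $U$ be closed. An \emph{album} on $U$ consists of a picture $\mu_W$ of each closed set $W\subsetneq U$. It is \emph{realistic} if $\mu_W|_{W'}=\mu_{W'}$ whenever $W'\subseteq W$. It is \emph{realisable} if some picture $\mu$ of $U$ satisfies $\mu|_W=\mu_W$ for all closed $W\subsetneq U$.
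\end{defn}

\begin{example}
The restriction to closed sets is essential. If $U$ is a star with $c$ leaves, a picture that gives weight $1$ to a colouring of the leaves with $c$ distinct colours is not the marginal of any picture of $U$. By~\eqref{eq:closed}, however, a closed set containing all the leaves must also contain the centre.
\end{example}

\begin{prop}\label{prop:realisable}
Every realistic album on a closed set is realisable.
\end{prop}

To prove this by induction, we express it as the vanishing of a cohomology group. Fix a closed set $U$. A \emph{system} $M$ assigns an abelian group $M(W)$ to each closed $W\subseteq U$, together with restriction homomorphisms $M(W)\to M(W')$ for $W'\subseteq W$ that respect identities and composition. Let $C^q(M)$ be the group of functions $f$ that assign an element of $M(W_q)$ to each chain $U=W_0\supsetneq W_1\supsetneq\dots\supsetneq W_q$ of closed sets. Define
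\[
(\partial f)(W_0,\dots,W_{q+1})=\sum_{i=1}^{q}(-1)^if(W_0,\dots,\widehat{W_i},\dots,W_{q+1})+(-1)^{q+1}f(W_0,\dots,W_q)|_{W_{q+1}}.
\]
This is the usual cochain complex of the poset of closed proper subsets of $U$, augmented by $M(U)$. Let $H^q(M)$ be its cohomology. A sequence of systems is \emph{exact} if it is exact at every $W$. A short exact sequence of systems gives a short exact sequence of complexes, and hence a long exact sequence in cohomology.

If $M(W)$ is the group of pictures of $W$, then the $1$-cocycles are the realistic albums and the $1$-coboundaries are the realisable ones. So Proposition~\ref{prop:realisable} says that $H^1(M)=0$. The induction passes through more general systems, in which some vertices are required to be present and the others have lists.

\begin{defn}\label{def:state}
A \emph{state} $\sigma=(B,Y,L)$ consists of disjoint sets $B,Y\subseteq U$ and a list $L(y)\subseteq[c]$ for each $y\in Y$. Its system $P_\sigma$ is defined as follows. If $B\not\subseteq W$, then $P_\sigma(W)=0$. If $B\subseteq W$, then $P_\sigma(W)$ is the free abelian group on the proper colourings of $G[W\cap Y]$ from the lists $L$. The restriction maps between sets containing $B$ are the marginals. The \emph{deficits} of a vertex $y\in Y$ and of the state are
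\[
\df(y)=\max\{0,\;c-2\deg_B(y)-|L(y)|\},\qquad \df(\sigma)=\sum_{y\in Y}\df(y).
\]
\end{defn}

In other words, a vertex may lose two colours for each neighbour in $B$ free of charge, and the deficit counts all further losses.

\begin{prop}\label{prop:vanishing}
Let $c\ge4$ and $j=\lfloor c/2\rfloor$. For every state $\sigma$, we have $H^q(P_\sigma)=0$ whenever $jq>\df(\sigma)$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:realisable} for $c\ge4$]
Take $B=\emptyset$, $Y=U$, and $L(y)=[c]$ for all $y$. Then $P_\sigma(W)$ is the group of pictures of $W$, and $\df(\sigma)=0$. Proposition~\ref{prop:vanishing} gives $H^1(P_\sigma)=0$.
\end{proof}

Proposition~\ref{prop:vanishing} is proved in Section~\ref{sec:vanishing}. The case $c=3$ of Proposition~\ref{prop:realisable} is proved in Appendix~\ref{app:three}.

\subsection{Approximate graph colouring}

Realisability lets us build integer solutions one closed set at a time.

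\begin{prop}\label{prop:accept}
Let $G$ be $(r,\beta)$-sparse with $\beta<\alpha_c$. Then $\Coh^k(G,\K_c)=\YES$ for every $k\le(\alpha_c-\beta)r/(2\alpha_c)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:closure}, $\cl(X)$ exists whenever $|X|\le k$. Let
\[
\cH=\{\psi|_X:\ |X|\le k,\ \psi\in\Col(\cl(X))\}.
\]
This family contains the empty map. It is closed under restriction because $\cl$ is monotone.

Fix $f=\psi|_X\in\cH$, with $\psi\in\Col(\cl(X))$. We choose a picture $\mu_W$ of every closed set $W$. If $W\subseteq\cl(X)$, let $\mu_W$ be the indicator function of $\psi|_W$. Treat the remaining closed sets $U$ in order of increasing size. When $U$ is reached, the pictures of its closed proper subsets have been chosen and form a realistic album. Let $\mu_U$ realise this album, using Proposition~\ref{prop:realisable}. At the end, $\mu_W|_{W'}=\mu_{W'}$ for all closed sets $W'\subseteq W$.

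For $|X'|\le k$, put $\lambda_{X'}=\mu_{\cl(X')}|_{X'}$, extended by zero to improper colourings. Equation (A1) holds because every $\mu_W$ has the same total weight as $\mu_\emptyset$, namely $1$. Equation (A2) holds because $\cl$ is monotone, and (A3) holds by the definition of $\cH$. Moreover, $\lambda_X$ is the indicator function of $f$.

Finally, let $X\subseteq X'$ with $|X'|\le k$. By (A2), some extension $g$ of $f$ has $\lambda_{X'}(g)\neq0$, and then $g\in\cH$ by (A3). So $\cH$ is a $k$-strategy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\alpha=\alpha_c$ and $\gamma=\gamma_c$, so that $\alpha\ge5/4$ and $\gamma\le5$. Let $\Delta=8d\ln(ed)$, $\ell=\ln(20\Delta)\ge2$, and $\beta=\alpha-(\alpha-1)/\ell$. Then $1<\beta<\alpha$ and
\[
\frac{\beta}{\beta-1}=\gamma+\frac1{(\alpha-1)(\ell-1)}\le\gamma+\frac8\ell.
\]
Hence $r=n(20\Delta)^{-\beta/(\beta-1)}$ satisfies $r\ge e^{-8}n(20\Delta)^{-\gamma}$. For a large enough absolute constant $C$, it follows that
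\[
\frac{(\alpha-\beta)r}{2\alpha}=\frac r{2\gamma\ell}\ge\frac n{C(d\ln d)^\gamma\ln d}\ge k.
\]
In particular, $r\ge1$. Lemma~\ref{lem:random} gives an $(r,\beta)$-sparse graph that is not $d$-colourable, and it is accepted at level $k$ by Proposition~\ref{prop:accept}.
\end{proof}

\section{Proofs of results from Section~\ref{sec:closed}}

\begin{lem*}[Lemma~\ref{lem:random} restated]
Let $d\ge3$, $\beta>1$, $\Delta=8d\ln(ed)$, and $r=n(20\Delta)^{-\beta/(\beta-1)}$. If $r\ge1$, some $n$-vertex $(r,\beta)$-sparse graph is not $d$-colourable.
\end{lem*}

\begin{proof}
Since $r\ge1$, we have $n\ge20\Delta$. Choose each edge independently with probability $p=\Delta/n$. A $d$-colourable graph has an independent set of size $t=\lceil n/d\rceil\ge2$. The expected number of such sets is at most
\[
\Big(\frac{en}t\,e^{-p(t-1)/2}\Big)^t\le\big(ed\,e^{-\Delta/(4d)}\big)^t=(ed)^{-t}<\frac12.
\]
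Now let $1\le s\le r$ and $m=\lfloor\beta s\rfloor+1$. Note that $es\Delta/(2n)<1$. The probability that some $s$ vertices span at least $m$ edges is at most
\[
\Big(\frac{en}s\Big)^s\Big(\frac{es^2p}{2m}\Big)^m
\le\Big(\frac{en}s\Big)^s\Big(\frac{es\Delta}{2n}\Big)^{\beta s}
=\Big(e\Big(\frac{e\Delta}2\Big)^{\beta}\Big(\frac sn\Big)^{\beta-1}\Big)^s
\le\Big(e\Big(\frac e{40}\Big)^\beta\Big)^s<5^{-s}.
\]
The sum over $s$ is less than $1/4$. So, with positive probability, the graph has both properties.
\end{proof}

\begin{lem*}[Lemma~\ref{lem:closure} restated]
The empty set is closed, and so is the intersection of two closed sets. Every set of at most $\tau/\alpha$ vertices is contained in a closed set.
\end{lem*}

\begin{proof}
Sparsity gives $\delta(S)\ge(\alpha-\beta)|S|$ for $|S|\le r$. Hence $\emptyset$ is closed, and every closed set has at most $r/2$ vertices. Counting edges shows that $\delta(A\cap W)+\delta(A\cup W)\le\delta(A)+\delta(W)$ for all $A$ and $W$. Therefore, if $W$ is closed and $|A|\le r/2$, then
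\begin{equation}\label{eq:cap}
\delta(A\cap W)\le\delta(A),\qquad\text{with strict inequality if }A\not\subseteq W.
\end{equation}
Let $W$ and $W'$ be closed. By~\eqref{eq:cap}, $\delta(W\cap W')\le\tau$. Take $A\supsetneq W\cap W'$ with $|A|\le r$. If $|A|>r/2$, then $\delta(A)>\tau$. Otherwise, two applications of~\eqref{eq:cap} give $\delta(A)\ge\delta(A\cap W)\ge\delta(W\cap W')$, and at least one of these inequalities is strict. So $W\cap W'$ is closed.

Finally, let $|S|\le\tau/\alpha$, so that $|S|\le r$ and $\delta(S)\le\tau$. Among the supersets of $S$ of size at most $r$ that minimise $\delta$, choose one that is maximal under inclusion. It is closed.
\end{proof}

\section{Proofs of results from Section~\ref{sec:albums}}\label{sec:vanishing}

\begin{prop*}[Proposition~\ref{prop:vanishing} restated]
Let $c\ge4$ and $j=\lfloor c/2\rfloor$. For every state $\sigma$, we have $H^q(P_\sigma)=0$ whenever $jq>\df(\sigma)$.
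\end{prop*}

\begin{proof}
Write $\sigma=(B,Y,L)$ and $P=P_\sigma$. Fix $q$ with $jq>\df(\sigma)$, and note that $q\ge1$. We use induction on $|Y|$, simultaneously for all $B$, $L$, and $q$.

Suppose that $Y=\emptyset$. Then $P(W)=\Z$ if $W\supseteq\cl(B)$, and $P(W)=0$ otherwise. If $\cl(B)=U$, then $C^q(P)=0$. If not, $C^*(P)$ is, up to sign and a shift in degree, the augmented simplicial cochain complex of the poset of closed sets $W$ with $\cl(B)\subseteq W\subsetneq U$. This poset has a least element, so its order complex is a cone and all the cohomology vanishes.

Now suppose that $Y\ne\emptyset$. For a vertex $v\in Y$, to be chosen below, we consider the following systems.
\begin{itemize}
\item $Q$ is the system of the state $(B,\,Y\setminus\{v\},\,L)$.
\item For $T\subseteq L(v)$, $P^T$ is the system of the state $(B\cup\{v\},\,Y\setminus\{v\},\,L^T)$. Here $L^T$ is obtained from $L$ by deleting the colours in $T$ from the lists of the neighbours of $v$.
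\end{itemize}
The inductive hypothesis applies to all of them. We write $\df(Q)$ and $\df(P^T)$ for the deficits of the corresponding states. In passing to $P^T$, each neighbour of $v$ in $Y$ gains a neighbour in $B$ and loses at most $|T|$ colours. Hence
\begin{equation}\label{eq:deficit}
\df(Q)\le\df(\sigma),\qquad
\df(P^T)\le\df(\sigma)-\df(v)+\max\{0,|T|-2\}\cdot\deg_Y(v).
\end{equation}
In particular,
\begin{equation}\label{eq:easy}
H^q(Q)=0\qquad\text{and}\qquad H^q(P^{\{i\}})=0\quad\text{for all }i\in L(v).
\end{equation}
Put $P_t=\bigoplus_{T\subseteq L(v),\,|T|=t}P^T$. Sorting colourings by the colour of $v$ identifies $P(W)$ with $P_1(W)$ when $v\in W$. On these sets we also have $Q(W)=P_0(W)$. When $v\notin W$, we have $P(W)=Q(W)$ and $P_t(W)=0$ for all $t$.

If $Y$ meets $\cl(B)$, choose $v\in Y\cap\cl(B)$. Every closed set containing $B$ then contains $v$. So $P\cong P_1$, and $H^q(P)=0$ by~\eqref{eq:easy}.

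Otherwise, replace $B$ by $\cl(B)$. This leaves $P$ unchanged and does not increase the deficit, so we may assume that $B$ is closed. By~\eqref{eq:closed},
\[
\sum_{y\in Y}\big(\deg_Y(y)+2\deg_B(y)\big)=2\big(e(Y)+e(Y,B)\big)<2\alpha|Y|=(j+1)|Y|.
\]
We can therefore choose $v\in Y$ with
\begin{equation}\label{eq:low}
\deg_Y(v)+2\deg_B(v)\le j.
\end{equation}

\medskip\noindent\emph{Case 1: $\df(v)\ge j$.}
Let $D$ be the system that agrees with $P$ on the sets avoiding $v$ and is zero on the sets containing $v$. It is a subsystem of both $P$ and $Q$, and we have exact sequences
\[
0\to D\to Q\to P_0\to0,\qquad 0\to D\to P\to P_1\to0.
\]
By~\eqref{eq:deficit}, $\df(P^\emptyset)\le\df(\sigma)-j<j(q-1)$, so $H^{q-1}(P_0)=0$ by induction. The exact sequence $H^{q-1}(P_0)\to H^q(D)\to H^q(Q)$ and~\eqref{eq:easy} give $H^q(D)=0$. Then the exact sequence $H^q(D)\to H^q(P)\to H^q(P_1)$ and~\eqref{eq:easy} give $H^q(P)=0$.

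\medskip\noindent\emph{Case 2: $\df(v)\le j-1$.}
Using $c\ge2j$ and~\eqref{eq:low}, we find
\begin{equation}\label{eq:list}
|L(v)|\ge c-2\deg_B(v)-(j-1)\ge\deg_Y(v)+1.
\end{equation}
Let $W\supseteq B\cup\{v\}$ be closed. For a proper colouring $\varphi$ of $(W\cap Y)\setminus\{v\}$ from the lists $L$, let $A(\varphi)$ be the set of colours in $L(v)$ that $\varphi$ does not use on the neighbours of $v$. By~\eqref{eq:list}, $A(\varphi)\ne\emptyset$. The group $P_t(W)$ has a basis consisting of the pairs $(T,\varphi)$ with $T\subseteq A(\varphi)$ and $|T|=t$. For $t\ge1$ and $T=\{i_1<\dots<i_t\}$, send
\[
(T,\varphi)\longmapsto\sum_{s=1}^t(-1)^{s-1}(T\setminus\{i_s\},\varphi).
\]
These maps commute with marginals, so they define a complex of systems
\begin{equation}\label{eq:resolution}
\cdots\to P_3\to P_2\to P_1\to P_0\to0.
\end{equation}
At $W$, this complex is the direct sum, over all $\varphi$, of the augmented chain complexes of the full simplices on the nonempty sets $A(\varphi)$. At closed sets not containing $B\cup\{v\}$, it is zero. Hence~\eqref{eq:resolution} is exact.

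For $t\ge1$, let $Z_t$ be the kernel of $P_t\to P_{t-1}$. We obtain exact sequences
\[
0\to Z_t\to P_t\to Z_{t-1}\to0\qquad(t\ge2).
\]
If $|T|=t\ge2$, then~\eqref{eq:deficit} and~\eqref{eq:low} give
\[
\df(P^T)\le\df(\sigma)+(t-2)j<j(q+t-2).
\]
So $H^{q+t-2}(P_t)=0$ by induction. Therefore the connecting maps $H^{q+t-2}(Z_{t-1})\to H^{q+t-1}(Z_t)$ are injective for all $t\ge2$. Since $Z_t=0$ for $t>c$, we conclude that $H^q(Z_1)=0$.

Finally, forgetting the colour of $v$ defines a map of systems $P\to Q$. It is the identity on the sets avoiding $v$, and it is the map $P_1\to P_0$ on the sets containing $v$. Hence $0\to Z_1\to P\to Q\to0$ is exact. Since $H^q(Z_1)=0$ and $H^q(Q)=0$, we get $H^q(P)=0$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{thm*}[Theorem~\ref{thm:upper} restated]
For every $c\ge3$ there is a constant $C_c$ such that, if $d\ge c$ and $k\ge C_c(1+n/d^{(c-1)/(c-2)})$, then every $n$-vertex graph with a $k$-strategy for $c$ colours is $d$-colourable.
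\end{thm*}

\begin{proof}
Put $\theta_c=(c-2)/(c-1)$, $A_2=2$, and $A_c=3cA_{c-1}+2$. We prove the following claim by induction on $c\ge2$.

\emph{Let $m\ge1$ be an integer and $N\ge1$ a real number. If $G$ has at most $Nm$ vertices and has a $((c-2)m+3)$-strategy for $c$ colours, then $\chi(G)\le A_cN^{\theta_c}$.}

For $c=2$, follow a cycle with the strategy while keeping the colour of its first vertex fixed. The colours alternate, so the cycle is even. Hence $G$ is bipartite.

Let $c\ge3$ and $M=\lceil N^{\theta_c}\rceil$. Call a set $Z$ \emph{covered} if $|Z|\le Mm$ and every vertex of $Z$ has a neighbour in some fixed set $S$ with $|S|\le m$. Given such $Z$ and $S$, choose a colouring $\psi$ of $S$ in the strategy. Let $Z_i$ consist of the vertices of $Z$ that have a neighbour of colour $i$ under $\psi$. The members of the strategy that extend $\psi$ induce a $((c-3)m+3)$-strategy on $G[Z_i]$ that avoids colour $i$. By induction, every covered set can thus be coloured with at most $b=cA_{c-1}M^{\theta_{c-1}}$ colours.

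Remove covered sets of size exactly $Mm$ for as long as possible. This happens at most $N/M$ times. In the remaining graph, every set of at most $m$ vertices has fewer than $Mm$ neighbours. Working in that graph, start with $S=\emptyset$, and repeatedly add to $S$ a vertex with at least $M$ neighbours outside the current neighbourhood of $S$. The process stops with $|S|<m$. The neighbourhood of $S$ is then covered, and the other vertices induce a graph of maximum degree less than $M$. Since $\theta_{c-1}=1-1/(c-2)$ and $N^{\theta_c}\le M\le2N^{\theta_c}$, we obtain
\[
\chi(G)\le(N/M+1)b+M\le(3cA_{c-1}+2)N^{\theta_c}.
\]
This proves the claim.

Take $C_c=(c+1)A_c^2$, and note that $1/\theta_c\le2$. If $d<A_c$, then $k\ge n$, so the strategy contains a $c$-colouring of the whole graph. Otherwise, let $N=(d/A_c)^{1/\theta_c}$ and $m=\lceil n/N\rceil$. Then $(c-2)m+3\le k$, and the claim gives $\chi(G)\le d$.
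\end{proof}

\appendix
\section{Albums for three colours}\label{app:three}

We prove Proposition~\ref{prop:realisable} for $c=3$ and $\alpha=5/4$. The argument follows the substitution method of~\cite{RT,CRNPR,CGP}, but it orders the vertices in opposite directions for two of the colours. Opposite orders are used in a similar way for asynchronous colouring in~\cite{FLR}. Let the vertex set be $[n]$, and name the colours $0,1,2$.

\medskip\noindent\emph{Extending colourings.}
Let $W\subseteq U$ be closed. Let $N_1$ and $N_2$ be the sets of vertices at distance $1$ and $2$ from $W$ in $G[U]$, and let $R=U\setminus(W\cup N_1\cup N_2)$. We claim the following.
\begin{itemize}
\item Each vertex of $N_1$ has exactly one neighbour in $W$, and $N_1$ is independent.
\item Each vertex of $N_2$ has exactly one neighbour in $N_1$, and $N_2$ is independent.
\end{itemize}
Indeed, a failure would give a set $Y\subseteq U\setminus W$ of some size $s\in\{1,2,3,4\}$ with $e(Y)+e(Y,W)\ge s+1\ge5s/4$. This contradicts~\eqref{eq:closed}.

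Moreover, every nonempty $Y\subseteq R$ contains a vertex with at most two neighbours in $Y\cup N_2$. Suppose not, and put $t=e(Y,N_2)$, so that $2e(Y)+t\ge3|Y|$. Let $A$ consist of the neighbours of $Y$ in $N_2$ together with their neighbours in $N_1$. Then $|A|\le2t$, and
\[
e(Y\cup A)+e(Y\cup A,W)\ge e(Y)+t+|A|\ge\tfrac32|Y|+\tfrac12t+|A|\ge\tfrac54|Y\cup A|.
\]
This again contradicts~\eqref{eq:closed}.

We extend any $\varphi\in\Col(W)$ to $U$ as follows. Let $u\in N_1$, and let $s$ be its neighbour in $W$. Set $i=1$ if $u>s$, and $i=2$ if $u<s$. Give $u$ the colour $0$ if $\varphi(s)=i$, and the colour $i$ otherwise. Give the neighbours of $u$ in $N_2$ the colour $3-i$. By the previous paragraph, $R$ can now be coloured greedily. The result is a proper colouring, and the colours on $N_2\cup R$ can be chosen independently of $\varphi$.

\medskip\noindent\emph{Standard monomials.}
Fix a prime $p$. For $i\in\{1,2\}$, let $y_{v,i}$ be the indicator that $v$ has colour $i$. Give the weights $1,2,4,\dots$ to the variables
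\[
y_{1,1},\dots,y_{n,1},\;y_{n,2},\dots,y_{1,2},
\]
in this order. The weight of a multilinear monomial is the sum of the weights of its variables. A multilinear monomial on $W$ is \emph{$W$-standard} if, as a function $\Col(W)\to\F_p$, it is not a linear combination of lighter monomials on $W$. The $W$-standard monomials form a basis of the functions $\Col(W)\to\F_p$.

Every $W$-standard monomial is $U$-standard. To see this, suppose that a monomial on $W$ equals a combination of lighter monomials on $\Col(U)$, and compose this identity with the extension above. Each variable $y_{u,i}$ with $u\notin W$ becomes either a constant or $1-y_{s,i}$, where $s\in W$ and $y_{s,i}$ is lighter than $y_{u,i}$. After expanding and multilinearising, no weight has increased. So the monomial is not $W$-standard.

\medskip\noindent\emph{Realising albums.}
Let $(\mu_W)$ be a realistic album on $U$ with values in $\F_p$. Regard each $\mu_W$ as a linear functional on the functions $\Col(W)\to\F_p$. Define a functional $\mu$ on the functions $\Col(U)\to\F_p$ by its values on the $U$-standard monomials $m$. If $m$ is a monomial on some closed $W\subsetneq U$, put $\mu(m)=\mu_W(m)$. Otherwise, put $\mu(m)=0$. This is well defined, because the album is realistic and intersections of closed sets are closed. For each closed $W\subsetneq U$, the functionals $\mu|_W$ and $\mu_W$ agree on the $W$-standard monomials, so they are equal.

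Thus, if $M$ is the system of integer pictures, then $H^1(C^*(M)\otimes\F_p)=0$ for every prime $p$. The complex $C^*(M)$ consists of finitely generated free abelian groups. By the universal coefficient theorem, $H^1(M)\otimes\F_p=0$ for every $p$. Hence $H^1(M)=0$.\qed

{\small
\begin{thebibliography}{99}

\bibitem{AR} M.~Alekhnovich and A.~A. Razborov. Lower bounds for polynomial calculus: non-binomial case. \emph{Proc. Steklov Inst. Math.}, 242:18--35, 2003.

\bibitem{AD} A.~Atserias and V.~Dalmau. Promise constraint satisfaction and width. In \emph{Proc. SODA'22}, pages 1129--1153, 2022. arXiv:2107.05886.

\bibitem{BKM} J.~Banks, R.~Kleinberg, and C.~Moore. The Lov\'asz theta function for random regular graphs and community detection in the hard regime. \emph{SIAM J. Comput.}, 48(3), 2019.

\bibitem{BLVZ} A.~Bj\"orner, L.~Lov\'asz, S.~T. Vre\'cica, and R.~T. \v{Z}ivaljevi\'c. Chessboard complexes and matching complexes. \emph{J. London Math. Soc.}, 49(1):25--39, 1994.

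\bibitem{CN} S.~O. Chan and H.~T. Ng. How random CSPs fool hierarchies: II. In \emph{Proc. STOC'25}, 2025. ECCC TR25-026.

\bibitem{CNP} S.~O. Chan, H.~T. Ng, and S.~Peng. How random CSPs fool hierarchies. In \emph{Proc. STOC'24}, 2024. ECCC TR24-066.

\bibitem{CZ} L.~Ciardo and S.~\v{Z}ivn\'y. Approximate graph colouring and crystals. In \emph{Proc. SODA'23}, 2023. arXiv:2210.08293.

\bibitem{CZhollow} L.~Ciardo and S.~\v{Z}ivn\'y. Approximate graph colouring and the crystal with a hollow shadow. \emph{SIAM J. Comput.}, 2025. arXiv:2211.03168.

\bibitem{CZsdp} L.~Ciardo and S.~\v{Z}ivn\'y. Semidefinite programming and linear equations vs.\ homomorphism problems. In \emph{Proc. STOC'24}, 2024. arXiv:2311.00882.

\bibitem{CGP} J.~Conneryd, Y.~Ghannane, and S.~Pang. Lower bounds for CSP hierarchies through ideal reduction. In \emph{Proc. SODA'26}, pages 6436--6463, 2026. arXiv:2511.17272.

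\bibitem{CRNPR} J.~Conneryd, S.~F. de~Rezende, J.~Nordstr\"om, S.~Pang, and K.~Risse. Graph colouring is hard on average for polynomial calculus and Nullstellensatz. In \emph{Proc. FOCS'23}, 2023. arXiv:2503.17022.

\bibitem{DO} V.~Dalmau and J.~Opr\v{s}al. Local consistency as a reduction between constraint satisfaction problems. In \emph{Proc. LICS'24}, 2024. arXiv:2301.05084.

\bibitem{DKYY} K.~Deguchi, K.~Kawarabayashi, H.~Yoneda, and M.~Yoneda. An $O(n^{0.1537})$-coloring algorithm for 3-colorable graphs. arXiv:2610.35859, 2026.

\bibitem{FMW} Y.~Fei, D.~Minzer, and S.~Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378, 2026.

\bibitem{FLR} P.~Fraigniaud, P.~Lambein-Monette, and M.~Rabie. Fault tolerant coloring of the asynchronous cycle. In \emph{Proc. DISC'22}, 2022.

\bibitem{Hr} E.~Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic}, 62(2):147--166, 1993.

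\bibitem{KMS} D.~Karger, R.~Motwani, and M.~Sudan. Approximate graph coloring by semidefinite programming. \emph{J. ACM}, 45(2):246--265, 1998.

\bibitem{OC} A.~\'O~Conghaile. Cohomology in constraint satisfaction and structure isomorphism. In \emph{Proc. MFCS'22}, 2022.

\bibitem{RT} J.~Romero and L.~Tun\c{c}el. Graphs with large girth and chromatic number are hard for Nullstellensatz. arXiv:2212.05365, 2022.

\bibitem{Wig} A.~Wigderson. Improving the performance guarantee for approximate graph coloring. \emph{J. ACM}, 30(4):729--735, 1983.

\end{thebibliography}
}

\end{document}
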